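\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\Ph}{\widehat{\mathbf{P}}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\Ed}{E^{\dagger}}
\newcommand{\Vd}{V^{\dagger}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A likelihood ratio proof that maximum likelihood estimators\\
minimize distribution variance in exponential families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vos and Wu [\textit{Bernoulli} \textbf{21} (2015) 2120--2138] show that in an
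exponential family the maximum likelihood estimator (MLE), regarded as a random
distribution, is the unique uniformly minimum distribution variance unbiased
(UMV$^{\dagger}$U) estimator. We give a short proof. The conditional
Kullback--Leibler loss of an unbiased estimator is at least every average log
likelihood ratio, and the loss of the MLE is the supremum of these ratios. The
argument treats interior and boundary samples alike and never projects a
competing estimator onto the family, so the hypothesis that such projections
exist can be dropped. Both correctly specified and misspecified models are
covered. Examples show how the hypotheses of the theorem must be read.
\end{abstract}

\section{Introduction}

Wu and Vos \cite{wv} treat an estimator as a random distribution and split its
Kullback--Leibler (KL) risk into a bias term and a variance term. Within this
framework, Vos and Wu \cite[Theorem 4.2]{vw} prove that the MLE of an
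exponential family $\cP$ has the smallest distribution variance of all
distribution unbiased estimators, and that no other estimator attains this
value. Their theorem allows the competitors to take values outside $\cP$, the
MLE to fall on the boundary of $\cP$, and the true distribution to lie outside
$\cP$.

The proof in \cite{vw} rebuilds the Rao--Blackwell theorem \cite{blackwell} for
random distributions. It develops two kinds of conditional mean, a conditional
variance formula for each, and an extended projection with a Pythagorean
property. A competitor is then improved by conditioning and projecting. More
recently, Kamatsuka and Watanabe \cite{kw} observed that for a Bregman loss with
the estimate in the first argument, optimal unbiased estimation reduces to the
Lehmann--Scheff\'e theorem \cite{ls}. Their result concerns parameter-valued
estimators in a correctly specified model, and so corresponds to competitors
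with values in $\cP$.

In this paper the competitor is not improved at all. We bound its loss from
below by affine functions, using only that KL divergence is nonnegative, and
observe that the MLE attains the supremum of the bounds. The ingredients are
classical. The lower bound is Kullback's inequality \cite{kullback}, and its
attainment by the MLE is a form of what Efron \cite{efron} calls Hoeffding's
formula. Conditioning affine minorants is the usual proof of Jensen's
inequality, and averaging two optimal estimators is the usual proof that a best
unbiased estimator is unique \cite[Section 7.3]{cb}. For misspecified models we
use the polynomial argument for completeness of the order statistic, which goes
back to Halmos \cite{halmos} and Fraser \cite{fraser}; see also \cite{mattner}.
Our contribution is to see that these facts suffice. No result of \cite{vw} or
\cite{wv} is used.

Section~\ref{sec:risk} recalls the distribution mean and variance.
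Section~\ref{sec:exp} gives the one identity for exponential families that we
need, and Section~\ref{sec:main} proves the theorem. Section~\ref{sec:ex}
contains three examples, and we close with some comments in
Section~\ref{sec:disc}.

\section{Kullback--Leibler risk and distribution variance}\label{sec:risk}

\subsection{Motivation}

The idea is already visible for squared error. Let $Y$ be an unbiased estimator
of a normal mean, the variance being one. Completeness gives
$E[Y|\overline X]=\overline X$. Since $Y^2/2\ge bY-b^2/2$ for every $b$,
\[
E\bigl[Y^2/2\,\big|\,\overline X\bigr]\ \ge\ \sup_b\,\bigl(b\overline X-b^2/2\bigr)
\ =\ \overline X^2/2 .
\]
Thus $\overline X$ is best when the true mean is zero. The quantity
$b\overline X-b^2/2$ is the average log likelihood ratio of $N(b,1)$ to
$N(0,1)$. Read in this way, the calculation applies to any exponential family.

\subsection{Random distributions}

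Let $\lambda$ be a $\sigma$-finite measure on $(\mathbb X,\mathscr X)$, and let
$\cR$ be the set of probability measures that have a density with respect to
$\lambda$. Densities are written in lower case. The KL divergence
$D(R,P)=\int r\log(r/p)\dd\lambda$ lies in $[0,\infty]$ and vanishes only when
$R=P$. Because $u\log u$ is strictly convex,
\begin{equation}\label{eq:convex}
D\bigl(\tfrac12R+\tfrac12Q,P\bigr)\le\tfrac12D(R,P)+\tfrac12D(Q,P),
\end{equation}
and the inequality is strict if $R\ne Q$ and the right side is finite.

The data $X_1,\ldots,X_n$ are i.i.d.\ from $R_0\in\cR$, and $E$ denotes
expectation under $R_0$. An \emph{estimator} $\R$ assigns to each sample
$\mathbf x$ a member of $\cR$, with density $r_{\mathbf x}(y)$ measurable in
$(\mathbf x,y)$. Given a family $\cP\subset\cR$, put
\[
\Vd\R=\inf_{P\in\cP}E[D(\R,P)],\qquad
\Ed\R=\operatorname*{arg\,min}_{P\in\cP}E[D(\R,P)],\qquad
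\Pi R_0=\operatorname*{arg\,min}_{P\in\cP}D(R_0,P).
\]
These are the \emph{distribution variance}, the \emph{distribution mean} and the
\emph{KL projection}. The last two are defined when the minimum is finite and is
attained at a single point. The estimator is \emph{distribution unbiased} at
$R_0$ if $\Ed\R=\Pi R_0$.

\section{Exponential family $\cP$}\label{sec:exp}

\subsection{Definitions and the basic identity}

From now on $\cP$ consists of the distributions $P_\theta$ with densities
\[
p_\theta=p_*\exp\{\theta'T-\psi(\theta)\},\qquad
\theta\in\theta(\cP)\subset\mathbb R^d,
\]
where $p_*>0$. Redundant coordinates of $T$ are discarded, so that no nontrivial
linear combination of them is a.e.\ constant. Write $\mu(R)=\int T\dd R$ and
$\Tb=n^{-1}\sum_iT(X_i)$. As in \cite{vw}, the means that occur are required to
exist: calling $\R$ unbiased includes that $\mu(\R)$ is defined and integrable.

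Call $P_\theta$ \emph{interior} if $\theta$ is an interior point of
$\theta(\cP)$. We assume that $\cP$ has an interior member. This is the standard
condition for completeness, and the theorem can fail without it
(Section~\ref{sec:poisson}). The family need not be full or regular. We use two
textbook facts.
\begin{enumerate}
\item[(F1)] At interior members, $\nabla\psi(\theta)=\mu(P_\theta)$ and the
Hessian of $\psi$ is continuous and positive definite \cite[Chapter 2]{brown}.
Hence the means of the interior members form an open set.
\item[(F2)] $\Tb$ is sufficient for $\cP$. If $h(\Tb)$ has mean zero under every
interior member, then $h(\Tb)=0$ a.e.\ \cite[Theorem 4.3.1]{lr}.
\end{enumerate}

Fix $P_0=P_{\theta_0}\in\cP$. For $P=P_\theta$ we have $\log(p/p_0)=\ell_P(T)$,
where
\[
\ell_P(t)=(\theta-\theta_0)'t-\psi(\theta)+\psi(\theta_0)
\]
is affine in $t$. Thus $\ell_P(\Tb)$ is the average log likelihood ratio of $P$
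to $P_0$. Integrating $\log(r/p_0)=\log(r/p)+\ell_P(T)$ against $R$ gives the
basic identity
\begin{equation}\label{eq:basic}
D(R,P_0)=D(R,P)+\ell_P(\mu(R))\qquad\forall P\in\cP .
\end{equation}
It holds whenever $\mu(R)$ exists, both sides possibly being infinite. In
particular, such an $R$ has finite divergence from all members of $\cP$ or from
none.

\begin{defn}[\cite{vw}, Section 4]
An estimator $\Ph$ is the \emph{MLE or an extended MLE} if, for almost every
sample,
\begin{equation}\label{eq:mle}
\mu(\Ph)=\Tb\qquad\text{and}\qquad\inf_{P\in\cP}D(\Ph,P)=0 .
\end{equation}
\end{defn}

The first condition is the likelihood equation. The second is automatic when
$\Ph\in\cP$, and in general it places $\Ph$ in the reverse information closure
of Csisz\'ar and Mat\'u\v{s} \cite{cm}. We suppose throughout that $\Ph$ exists.

\subsection{The distribution mean}

\begin{theorem}[Moment form of the distribution mean]\label{thm:mean}
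Suppose that $m=E[\mu(\R)]$ exists and that $E[D(\R,P_0)]<\infty$. If
$m=\mu(P_0)$, then $\Ed\R=P_0$. The converse holds when $P_0$ is interior.
\end{theorem}

\begin{proof}
By \eqref{eq:basic}, $E[D(\R,P)]=E[D(\R,P_0)]-\ell_P(m)$. If $m=\mu(P_0)$, then
\eqref{eq:basic} with $R=P_0$ gives $-\ell_P(m)=D(P_0,P)$, which is positive
unless $P=P_0$. Conversely, if an interior $P_0$ minimizes the risk, then the
gradient of $\theta\mapsto\ell_{P_\theta}(m)$ vanishes at $\theta_0$, so
$m=\mu(P_0)$ by (F1).
\end{proof}

Let $\cM$ be the class of true distributions considered in \cite{vw}: all
$R_0\in\cR$ with positive density such that $\mu(R_0)=\mu(P_0)$ for some
$P_0\in\cP$, and for which $D(R_0,P_0)$ and $E[D(\Ph,P_0)]$ are finite.
Finiteness is needed for $\Pi R_0$ and $\Ed\Ph$ to be defined. As in \cite{vw},
we take it to hold under the model, so that the interior members of $\cP$ belong
to $\cM$. Theorem~\ref{thm:mean}, applied to the constant estimator $R_0$ and to
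$\Ph$, gives
\begin{equation}\label{eq:unb}
\Pi R_0=P_0=\Ed\Ph\qquad\forall R_0\in\cM .
\end{equation}

\section{The MLE as the unique UMV$^{\dagger}$U estimator}\label{sec:main}

Unbiasedness is required, and variances are compared, over a class $\cC$ of true
distributions. The statement in \cite{vw} does not name this class, so we treat
both natural choices. Each comes with a $\sigma$-field $\cG$ for which $\Tb$ is
measurable.
\begin{enumerate}
\item[(i)] \emph{Correct specification:} $\cC=\cM\cap\cP$, and $\cG$ is
generated by $\Tb$.
\item[(ii)] \emph{Misspecification allowed:} $\cC=\cM$, and $\cG$ consists of
the events invariant under permutations of the sample.
\end{enumerate}

\begin{theorem}[Conditional mean of an unbiased estimator]\label{thm:cond}
If $\R$ is distribution unbiased throughout $\cC$, then under every
$R_0\in\cC$,
\begin{equation}\label{eq:cond}
E[\mu(\R)|\cG]=\Tb\qquad\text{a.e.}
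\end{equation}
\end{theorem}

\begin{proof}
Put $U=\mu(\R)-\Tb$. By Theorem~\ref{thm:mean}, $EU=0$ under every $R_0\in\cC$
whose mean is that of an interior member.

(i) By sufficiency, $E[U|\Tb]$ has a version $h(\Tb)$ that does not depend on
$R_0\in\cC$. By (F2), $h(\Tb)=0$ a.e.

(ii) Here $E[U|\cG]$ is the average $U^{s}$ of $U$ over all permutations of the
sample, whatever $R_0$ may be. Fix an interior $P_1$ and sets
$A_1,\ldots,A_n\in\mathscr X$. Let $f_a=1+\sum_ja_j1_{A_j}$ and
$\mathrm dR_a\propto f_a\dd P_1$. For $a$ near $0\in\mathbb R^n$, the ratio
$\mathrm dR_a/\mathrm dP_1$ lies in $[1/2,2]$, and by (F1) $\mu(R_a)$ is the
mean of an interior member. Hence $R_a\in\cM$ and $EU=0$ under $R_a$. The
polynomial
\[
a\longmapsto\int U\prod_{i=1}^nf_a(x_i)\dd P_1^n
\]
therefore vanishes near $0$. Its coefficient of $a_1\cdots a_n$ is
$n!\int_{A_1\times\cdots\times A_n}U^{s}\dd P_1^n$. So $U^{s}$ integrates to zero
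over every rectangle, and $U^{s}=0$ a.e.\ $\lambda^n$.
\end{proof}

\begin{theorem}[Optimality of the MLE]\label{thm:main}
Let $\cP$ be an exponential family with an interior member, and let $\Ph$ be the
MLE or an extended MLE. Then $\Ph$ is distribution unbiased for $\Pi R_0$ at
every $R_0\in\cM$. Let $\cC$ be $\cM\cap\cP$ or $\cM$, and let $\R$ be any
$\cR$-valued estimator that is distribution unbiased throughout $\cC$. Then,
under every $R_0\in\cC$,
\[
\Vd\R\ge\Vd\Ph,
\]
with equality only if $\R=\Ph$ a.e.
\end{theorem}

\begin{proof}
Unbiasedness of $\Ph$ is \eqref{eq:unb}. Fix $R_0\in\cC$ and let $P_0=\Pi R_0$,
so that $\Vd\R=E[D(\R,P_0)]$ and $\Vd\Ph=E[D(\Ph,P_0)]$. Since $D\ge0$, identity
\eqref{eq:basic} gives $D(\R,P_0)\ge\ell_P(\mu(\R))$ for every $P\in\cP$.
Condition on $\cG$, use \eqref{eq:cond}, and take the supremum over $P$:
\begin{equation}\label{eq:key}
E[D(\R,P_0)|\cG]\ \ge\ \sup_{P\in\cP}\ell_P(\Tb)\ =\ D(\Ph,P_0)\qquad\text{a.e.}
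\end{equation}
The equality is \eqref{eq:basic} with $R=\Ph$, together with \eqref{eq:mle}.
Only countably many null sets arise, because the $\ell_P$ lie in a
finite-dimensional space and a countable dense subset of them has the same
supremum. Taking expectations gives $\Vd\R\ge\Vd\Ph$.

Suppose that equality holds. The mixture $\frac12\R+\frac12\Ph$ satisfies
\eqref{eq:cond}, hence also \eqref{eq:key}, so its risk at $P_0$ is at least the
common risk of $\R$ and $\Ph$. By the strict case of \eqref{eq:convex}, this
forces $\R=\Ph$ a.e.
\end{proof}

\begin{rem}
The proof of \cite[Theorem 4.1]{vw} identifies unbiasedness with the equation
$E[\mu(\R)]=\mu(R_0)$. If that equation is taken as the definition, the converse
in Theorem~\ref{thm:mean} is not needed. The argument for (i) then applies, with
no interior member assumed, to any class $\cC\subset\cM$ for which $\Tb$ is
complete and sufficient.
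\end{rem}

\section{Examples}\label{sec:ex}

The first example illustrates \eqref{eq:key} at the boundary. The other two
explain the form in which the hypotheses were stated. None is needed for the
proof.

\subsection{Binomial distribution}

Let $\cP$ be the binomial family, with a single count $X$ observed. When $X=0$
the likelihood has no maximum in $\cP$, and $\Ph$ is the point mass $I_0$ at
zero. The equality in \eqref{eq:key} reads
\[
\sup_{P\in\cP}\log\frac{p(0)}{p_0(0)}=\log\frac1{p_0(0)}=D(I_0,P_0).
\]
The supremum is not attained, but the proof never asks that it be.

\subsection{Normal distribution}

Optimality at $R_0\notin\cP$ does not follow if competitors are required to be
unbiased only on $\cP$ and at $R_0$. Take $\cP=\{N(\theta,1):\theta\in\mathbb R\}$,
$n=3$ and
\[
R_0=\tfrac{35}{36}N(0,1)+\tfrac1{36}N(0,36^2),
\]
so that $E|X_1|<2$ and $EX_1^2>36$. Let $M$ be the sample median and
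$\R=N(M,1)$. By symmetry and Theorem~\ref{thm:mean}, $\R$ is unbiased on $\cP$
and at $R_0$. At least two observations have absolute value at least $|M|$, so
$M^2\le\sum_{i<j}|X_iX_j|$. Under $R_0$, therefore,
\[
2\Vd\R=EM^2\le3(E|X_1|)^2<12<E\overline X^2=2\Vd\Ph .
\]
Completeness for $\cP$ alone is thus not enough under misspecification. This is
why case (ii) conditions on the unordered sample.

\subsection{Poisson distribution}\label{sec:poisson}

Completeness cannot replace the existence of an interior member. Let $n=1$, and
let $\cP$ consist of the Poisson distributions $Q_\tau$ with mean
$\tau\in\{1,2,3,\ldots\}\cup\{\frac12,\frac14,\frac18,\ldots\}$. The statistic
$X$ is complete, because an entire function vanishing at these points is zero.
The estimator $\Ph=Q_X$, with $Q_0=I_0$, satisfies \eqref{eq:mle}.

Let $\R$ agree with $\Ph$ except that $\R=Q_1$ when $X=2$. Under $Q_\tau$ we have
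$m=E[\mu(\R)]=\tau-\tau^2e^{-\tau}/2$, and $E[D(\R,Q_b)]$ equals
$g(b)=b-m\log b$ plus a constant. Since $g$ increases on $[m,\infty)$, we have
$g(b)>g(\tau)$ for $b>\tau$. Any permitted $b<\tau$ satisfies
$\tau-b\ge\min(1,\tau/2)>\tau^2e^{-\tau}$. Hence
\[
m>\frac{\tau+b}{2}>\frac{\tau-b}{\log(\tau/b)},
\]
and again $g(b)>g(\tau)$. So $\R$ is distribution unbiased throughout $\cP$. At
$\tau=1$, however, its loss is smaller than that of $\Ph$ when $X=2$ and is the
same otherwise, so $\Vd\R<\Vd\Ph$.

\section{Discussion}\label{sec:disc}

Completeness is the only substantial ingredient that this proof shares with
\cite{vw}. Conditional expectations are taken only of real variables and
vectors, and no conditional variance formula is needed. The Pythagorean property
of the extended projection is replaced by the inequality $D\ge0$. For this
reason Theorem~\ref{thm:main} compares the MLE with all unbiased $\cR$-valued
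estimators, whether or not their extended projections exist. Uniqueness comes
from the strict convexity of $u\log u$, so nothing has to be known about the
conjugate of $\psi$ or the structure of the boundary of $\cP$.

The bound \eqref{eq:key} also says more than the comparison of variances.
Because it holds conditionally, Jensen's inequality gives
$E[\phi(D(\R,P_0))]\ge E[\phi(D(\Ph,P_0))]$ for every nondecreasing convex
$\phi$ on $[0,\infty)$. Among distribution unbiased estimators, the MLE thus
minimizes every moment of order at least one of the KL loss.

\end{document}
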